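\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Weighted projection functions of convex bodies]{Weighted projection functions of convex bodies, with applications to determination by volumes and centroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volumes of projections determine a centrally symmetric convex body among all such bodies, up to translation. They do not determine a general convex body. We therefore supplement the volumes with their linearly weighted versions or, equivalently, with the centroids of the projections. Uniqueness is known for volumes and centroids of central sections, and for mean widths and Steiner points of projections. Both of these problems reduce to linear ones, whereas the present problem does not.

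We prove that a smooth convex body of positive curvature in $\R^n$ is determined, among all such bodies, by the volumes and centroids of its $k$-dimensional projections, for any fixed $k$ with $3\le k\le n-2$. No symmetry, genericity or closeness of the bodies is assumed. For $2\le k\le n-2$ we also show that such a body is centrally symmetric if the centroids of its projections are the projections of one point.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with volumes and linearly weighted volumes of orthogonal projections of convex bodies. The unweighted volumes are a classical subject of geometric tomography \cite{Gardner}. By Aleksandrov's theorem, the volumes of $k$-dimensional projections determine an origin-symmetric body among origin-symmetric ones \cite[Theorem 3.3.6]{Gardner}. Without symmetry the situation is different. The only bodies determined by the volumes of their hyperplane projections are parallelotopes \cite{GV}. For $2\le k\le n-2$ most bodies, in the sense of Baire category, are determined up to translation and reflection \cite{Bauer}, but the ball is not \cite{Firey}. Further results of both kinds can be found in \cite{GSW}.

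A natural remedy is to record, together with the size of a projection or section, a point describing its position. Schneider \cite{Schneider07} showed that the mean widths and Steiner points of projections determine a convex body. B\"or\"oczky and Schneider \cite{BS} treated the volumes and centroids of sections through an interior point. Both papers also give stability estimates. They leave open the case corresponding to Aleksandrov's theorem: \emph{is a convex body determined by the volumes and centroids of its $k$-dimensional projections?} The answer is obviously positive for $k=1$. For $k\ge2$ we are not aware of a uniqueness theorem in the literature, although the location of such centroids has been studied \cite{MTY}.

The data in \cite{Schneider07} depend linearly on the support function, and those in \cite{BS} depend linearly on powers of the radial function. In contrast, volumes and centroids of projections involve Monge--Amp\`ere expressions. In addition, the centroid of a projection has no components orthogonal to the subspace. As a result, the weighted data determine the relevant vector field only up to an unknown gradient.

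Below we answer the question affirmatively for smooth bodies of positive curvature and $3\le k\le n-2$. For $k=2$, $n\ge4$, we do so when one of the two bodies is centrally symmetric. Our proof does not cover hyperplane projections, general pairs of bodies with $k=2$, or non-smooth bodies.

We first show that the difference of two bodies with equal data satisfies a closed system of differential equations. It then suffices to find a single point where the difference vanishes to high enough order. Such a point is obtained from the Borsuk--Ulam theorem. We construct a connected, origin-symmetric set of directions along which several odd quantities are constant, and hence equal to zero.

Section~\ref{S:form} contains the definitions and the statements. The differential equations are derived in Section~\ref{S:local}, where they are also applied to the symmetric case. The general uniqueness theorem is proved in Section~\ref{S:main}. The proof of a technical statement, Theorem~\ref{T:tech}, is given in the Appendix.

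\section{Formulation of the main results}\label{S:form}

\subsection{Definitions and a technical tool}

Let $h_K(\xi)=\max_{x\in K}x\cdot\xi$ be the support function of a convex body $K\subset\R^n$. We say that $K$ is of class $C^\infty_+$ if $h_K$ is infinitely differentiable for $\xi\ne0$ and its Hessian $D^2h_K(\xi)$ is positive definite on $\xi^\perp$. Equivalently, $\partial K$ is smooth and has positive Gauss curvature \cite[Section 2.5]{SchneiderBook}.

The orthogonal projection of $K$ onto a subspace $F$ is denoted by $K|F$, and the unit sphere of $F$ by $\Sp(F)$. The support function of $K|F$ is the restriction of $h_K$ to $F$, so the class $C^\infty_+$ is preserved by projections. For $k$-dimensional subspaces $F$ we define the projection function and the weighted projection function by
\[
[\mathcal P_kK](F)=\int_{K|F}dx,\qquad [\mathcal W_kK](F)=\int_{K|F}x\,dx .
\]
Their quotient $\mathcal W_kK/\mathcal P_kK$ is the centroid of $K|F$.

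We write $\check f(\xi)=f(-\xi)$, and $a\odot a'=aa'^{\,T}+a'a^T$ for column vectors $a,a'$. A \emph{symmetric continuum} is a nonempty compact connected subset $C$ of a sphere with $C=-C$. Every point of such a set lies in arbitrarily small connected subsets of $C$ having more than one point \cite[Corollary 5.5]{Nadler}. In particular, the complement of a countable subset is dense in $C$.

We will need to differentiate identities along zero sets of smooth functions, and these sets may be very irregular. Let $\cA$ be a countable family of smooth functions on an open set $\Omega\subset\R^N$. For $z\in\Omega$ put
\begin{equation}\label{E:tangent}
\cT_z=\{X\in\R^N:\ df_z(X)=0\text{ for all }f\in\cA\text{ such that }f(z)=0\}.
\end{equation}
By this definition, an equality $f=0$ with $f\in\cA$ that holds \emph{at the single point $z$} may be differentiated at $z$ along $\cT_z$. The same is true for quotients of elements of $\cA$ whose denominators do not vanish at $z$.

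\begin{theorem}\label{T:tech}
\textup{(a)} There is a countable family of smooth submanifolds $M\subset\Omega$ such that every $z\in\Omega$ lies on a member of the family with $T_zM=\cT_z$.

\textup{(b)} If $\pi:\Omega\to\R^n$ is smooth, then almost every $w\in\R^n$ is a regular value of all the restrictions $\pi|_M$. For such $w$, one has $d\pi(\cT_z)=\R^n$ at every point $z\in\pi^{-1}(w)$.

\textup{(c)} The zero set of a continuous odd map $\Sp^{j}\to\R^{j-1}$, $j\geq2$, contains a symmetric continuum.
\end{theorem}

Part (a) is a simple version of the decomposition of critical sets that goes back to Morse \cite{Morse}. Part (c) is a well known consequence of the Borsuk--Ulam theorem.

\subsection{Main theorems}

Our first result characterizes central symmetry.

\begin{theorem}\label{T:sym}
Let $2\le k\le n-2$, and let $K\subset\R^n$ be a convex body of class $C^\infty_+$. Suppose there is a point $x_0$ such that the centroid of $K|F$ is $x_0|F$ for every $k$-dimensional subspace $F$. Then $K$ is symmetric with respect to $x_0$.
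\end{theorem}

If, in addition, $\mathcal P_kK$ is constant, then $K$ is a ball by Aleksandrov's theorem. The principal result of the paper concerns two arbitrary bodies of our class.

\begin{theorem}\label{T:main}
Let $3\le k\le n-2$, and let $K,L\subset\R^n$ be convex bodies of class $C^\infty_+$. If $K|F$ and $L|F$ have the same volume and the same centroid for every $k$-dimensional subspace $F$, then $K=L$.
\end{theorem}

Neither half of the data can be dropped. The volumes do not distinguish $K$ from $-K$, and the centroids do not distinguish between origin-symmetric bodies.

Every vector lies in a subspace of dimension $k+2$, so it is enough to prove both theorems for the projections of the bodies onto such subspaces. From now on we assume that
\[
n=k+2,\qquad m=k+1\ge3,
\]
and that $K$ and $L$ are $C^\infty_+$ bodies with
\begin{equation}\label{E:data}
\mathcal P_kK=\mathcal P_kL,\qquad \mathcal W_kK=\mathcal W_kL .
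\end{equation}

\section{Properties of the weighted projection functions and proof of Theorem \ref{T:sym}}\label{S:local}

\subsection{Passing to differential equations}

We use the classical fact that a continuous even function $f$ on a sphere is zero if $\int|\theta\cdot\xi|f(\xi)\,d\xi=0$ for all $\theta$; see \cite[Appendix C]{Gardner}. The next lemma is its vector version. It is analogous to the fact that longitudinal transforms determine a vector field up to a gradient (see \cite{Shar} for lines and \cite{KMS} for hyperplanes).

\begin{lemma}\label{L:kernel}
Let $Y$ be a smooth even vector field on $\R^m\setminus\{0\}$, homogeneous of degree $-m-1$. Suppose that
\[
\int_{\Sp^{m-1}}|\theta\cdot\xi|\;v\cdot Y(\xi)\,d\xi=0\qquad\text{whenever }\theta\cdot v=0 .
\]
Then $Y=\nabla\Phi$, where $\Phi=-\xi\cdot Y/m$.
\end{lemma}

\begin{proof}
If $f$ is a $C^1$ function homogeneous of degree $1-m$, the divergence theorem in a spherical shell gives $\int_{\Sp^{m-1}}\partial_if\,d\xi=0$. Apply this to the functions $(\theta\cdot\xi)|\theta\cdot\xi|Y_j$, and use the hypothesis with $v=\theta_ie_j-\theta_je_i$. For the odd function $R=\partial_iY_j-\partial_jY_i$ one obtains
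\[
\int_{\Sp^{m-1}}(\theta\cdot\xi)|\theta\cdot\xi|\,R(\xi)\,d\xi=0 .
\]
Differentiation in $\theta_l$ shows that $\int|\theta\cdot\xi|\,\xi_lR\,d\xi=0$. Since $\xi_lR$ is even, $R=0$. Therefore $\nabla(\xi\cdot Y)=Y+(\xi\cdot\nabla)Y=-mY$.
\end{proof}

For nonzero orthogonal vectors $\xi,w\in\R^n$ define
\begin{equation}\label{E:u}
u_K(\xi,w)=\frac{(w\cdot a)^2\,\det\big(D^2h_K(\xi)(v_i,v_j)\big)_{i,j=1}^k}{\det(\xi,v_1,\dots,v_k,a)^2},
\end{equation}
where $\xi,v_1,\dots,v_k$ is a basis of $E=w^\perp$ and $a\notin E$. Since $D^2h_K(\xi)\xi=0$, this number does not depend on the choice of $v_i$ and $a$. It is homogeneous of degree $-m-1$ in $\xi$ and of degree $2$ in $w$.

For unit $\xi$ and $w$, the number $u_K$ is the product of the principal radii of curvature of $K|E$ at the boundary point with normal $\xi$. That point is $\nabla^Eh_K(\xi)$, where $\nabla^E$ is the gradient within $E$. Let $F=E\cap\theta^\perp$ with $\theta\in\Sp(E)$. The boundary of $K|E$ covers $K|F$ twice, and hence, for $|w|=1$,
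\begin{equation}\label{E:cauchy}
\begin{split}
[\mathcal P_kK](F)&=\frac12\int_{\Sp(E)}|\theta\cdot\xi|\,u_K\,d\xi,\\
v\cdot[\mathcal W_kK](F)&=\frac12\int_{\Sp(E)}|\theta\cdot\xi|\,u_K\,\partial_vh_K\,d\xi,\qquad v\in F.
\end{split}
\end{equation}

Let us introduce the means and differences
\[
h=\tfrac12(h_K+h_L),\quad g=h_K-h_L,\quad u=\tfrac12(u_K+u_L),\quad t=u_K-u_L,
\]
and the positive function $H=h+\check h$. The check always refers to the variable $\xi$. The normalized odd and even parts of $g$ are
\[
\varphi=\frac{g-\check g}{2H},\qquad \psi=\frac{g+\check g}{2H}.
\]
Finally, put
\begin{equation}\label{E:psb}
p=H^{m+1}(u+\check u),\quad s=H^{m+1}(u-\check u),\quad b=-\frac1m\big(\varphi p+\psi s+H^{m+1}t\big).
\end{equation}
The functions $\varphi,\psi,p,s,b$ are homogeneous of degree zero in $\xi$.

\begin{proposition}\label{P:scalar}
One has $\check t=-t$. Thus $\varphi,s,b$ are odd in $\xi$, while $\psi,p$ are even. Moreover, for fixed $w$,
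\begin{equation}\label{E:scalar}
\partial_vb=p\,\partial_v\varphi+s\,\partial_v\psi,\qquad \xi,v\in w^\perp .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:data} and the first formula in \eqref{E:cauchy}, the even part of $t$ vanishes. By the second formula, Lemma~\ref{L:kernel} applies in $E$ to the field $Y=X+\check X$, where
\[
X=u_K\nabla^Eh_K-u_L\nabla^Eh_L=u\nabla^Eg+t\nabla^Eh .
\]
Using $g=H(\psi+\varphi)$ and $\check g=H(\psi-\varphi)$, we find
\begin{equation}\label{E:Y}
\begin{split}
H^mY&=H^m\big(u\nabla^Eg-\check u\nabla^E\check g+t\nabla^EH\big)\\
&=p\nabla^E\varphi+s\nabla^E\psi-mb\,\nabla^E\log H .
\end{split}
\end{equation}
Hence $-\xi\cdot Y/m=H^{-m}b$, and the equality $Y=\nabla^E(H^{-m}b)$ is \eqref{E:scalar}.
\end{proof}

The identity $\check t=-t$ is the usual local form of the equality of projection functions; cf.\ \cite{HH}.

We now let $w$ vary. Cover $\R^n\setminus\{0\}$ by the $2n$ half-spaces $\pm\xi_j>0$. In each of them, after relabeling the axes, we use the chart
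\[
\xi=(y,1),\qquad w=\pi(y,\eta)=(\eta,-\eta\cdot y),\qquad y\in\R^m,\quad\eta\in\R^m\setminus\{0\}.
\]
Functions of $\xi$ become functions of $y$. The symbols $\nabla$ and $\nabla^2$ will denote the gradient and the Hessian in $y$. Choosing $v_i$ and $a$ in \eqref{E:u} with zero last coordinate, one sees that
\begin{equation}\label{E:cof}
u_K=|\eta|^2\det\big(\nabla^2h_K|_{\eta^\perp}\big)=\eta\cdot U_K\eta,
\end{equation}
where $U_K$ is the cofactor matrix of the positive definite matrix $\nabla^2h_K$. Conversely,
\begin{equation}\label{E:inv}
\nabla^2h_K=(\det U_K)^{1/(m-1)}\,U_K^{-1}.
\end{equation}
The same formulas hold for $h_L$, $\check h_K$ and $\check h_L$. Thus $u,\check u,t,p,s,b$ are quadratic forms in $\eta$. We denote their symmetric matrices, which depend on $y$ only, by $U,\check U,T,P,S,B$. The matrix $P$ is positive definite.

\begin{proposition}\label{P:matrix}
In each chart there is a smooth vector field $\mu(y)$ such that
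\begin{align}
\partial_vB&=P\,\partial_v\varphi+S\,\partial_v\psi+v\odot\mu,\qquad v\in\R^m,\label{E:B}\\
P\nabla\varphi+S\nabla\psi&=m\,(B\nabla\log H-\mu).\label{E:mu}
\end{align}
\end{proposition}

\begin{proof}
The polynomial $\eta\cdot(\partial_vB-P\partial_v\varphi-S\partial_v\psi)\eta$ is linear in $v$ and quadratic in $\eta$. By \eqref{E:scalar} it vanishes when $\eta\cdot v=0$. It is therefore divisible by the irreducible indefinite form $\eta\cdot v$, and equals $2(\eta\cdot v)(\eta\cdot\mu)$ for some $\mu$. This is \eqref{E:B}.

Let $G=P\nabla\varphi+S\nabla\psi$. Contracting \eqref{E:B} gives
\[
\operatorname{div}B=G+(m+1)\mu .
\]
On the other hand, $-mB=H^m(gU-\check g\check U+HT)$, and the cofactor matrix of a Hessian is divergence free. The computation made in \eqref{E:Y} now yields
\begin{align*}
-m\operatorname{div}B&=-m^2B\nabla\log H+H^m(U\nabla g-\check U\nabla\check g+T\nabla H)\\
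&=G-m(m+1)B\nabla\log H .
\end{align*}
Elimination of $\operatorname{div}B$ proves \eqref{E:mu}, which also shows that $\mu$ is smooth.
\end{proof}

These equations have the following unique continuation property.

\begin{lemma}\label{L:ucp}
Suppose that $K\ne L$, and that $\varphi$, $B$, $\mu$ and $\nabla\psi$ vanish at a point $y$. Then, at this point, $\nabla\varphi=0$, $\psi\ne0$, and
\begin{equation}\label{E:hess}
\nabla^2g=\psi\nabla^2H+H\nabla^2(\psi+\varphi),\qquad
\nabla^2\check g=\psi\nabla^2H+H\nabla^2(\psi-\varphi).
\end{equation}
Moreover, there is no hyperplane in $\R^m$ on which both quadratic forms $\nabla^2\varphi(y)$ and $\nabla^2\psi(y)$ vanish.
\end{lemma}

\begin{proof}
Equation \eqref{E:mu} gives $\nabla\varphi=0$, and \eqref{E:hess} follows from the product rule.

Consider $J=(g,\check g,\nabla g,\nabla\check g,B)$. By \eqref{E:psb} and \eqref{E:mu}, the entries of $T$ and $\mu$ are linear combinations of the entries of $J$ with smooth coefficients. By \eqref{E:inv} and $\check t=-t$, we have locally $|\nabla^2g|+|\nabla^2\check g|\le c|T|$. Together with \eqref{E:B}, this gives $|\nabla J|\le c|J|$ locally. By Gronwall's inequality, the set of directions where $J=0$ is open. This set is also closed, and its definition does not depend on the chart. Since $K\ne L$, it is empty. Hence $\psi(y)\neq0$.

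Suppose both forms vanish on $\eta^\perp$. By \eqref{E:hess}, the restrictions of $\nabla^2g$ and $\nabla^2\check g$ to $\eta^\perp$ are then definite, with the sign of $\psi$. By \eqref{E:cof}, both $t$ and $\check t$ have the sign of $\psi$ at $(y,\eta)$. This contradicts $\check t=-t$.
\end{proof}

\subsection{Differentiating along a continuum}

In each chart let $\cA_0$ be the ring generated by the rational numbers, the coordinates $y_j$, the function $1/H$, and the functions $h_K,h_L,\check h_K,\check h_L$ with all their derivatives. Let $\cA=\cA_0[\eta_1,\dots,\eta_m]$. These rings are countable and closed under differentiation. The ring $\cA_0$ contains $\varphi$, $\psi$ and the entries of $P,S,B,\mu$.

For $z=(y,\eta)$, formula \eqref{E:tangent} applied to $\cA_0$ and $\cA$ defines subspaces $\cT_y\subset\R^m$ and $\cT_z\subset\R^m\times\R^m$. If $(v,\zeta)\in\cT_z$, then $v\in\cT_y$.

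Fix a vector $w\ne0$ for which the conclusion of Theorem~\ref{T:tech}(b) holds in all the charts, and put $E=w^\perp$. We identify points of $\Sp(E)$ with the corresponding points $z\in\pi^{-1}(w)$. At each of them,
\begin{equation}\label{E:onto}
\text{the map }(v,\zeta)\mapsto(\zeta,\eta\cdot v)\text{ sends }\cT_z\text{ onto }\R^m\times\R .
\end{equation}
Its kernel is identified with
\[
\cV_z=\{v:\ (v,0)\in\cT_z,\ \eta\cdot v=0\}\subset\cT_y .
\]
The sphere $\Sp(E)$ is covered by the countably many submanifolds $M\cap\pi^{-1}(w)$, and each point $z$ lies on one whose tangent space at $z$ is $\cV_z$. Sard's theorem, applied on each of these submanifolds, gives the following principle.

\smallskip
\noindent$(*)$ \emph{If $f$ is smooth on an open subset of $\Sp(E)$, then the values taken by $f$ at the points $z$ where $df$ vanishes on $\cV_z$ form a set of measure zero.}
\smallskip

We will combine $(*)$ with an obvious remark: a continuous odd function on a symmetric continuum is identically zero if its range has measure zero.

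\begin{lemma}\label{L:cont}
Let $C\subset\Sp(E)$ be a symmetric continuum on which $\varphi=0$ and $s\nabla\psi=0$. Then, at every point of $C$, one has $B\eta=0$, $\eta\cdot\mu=0$, and
\begin{equation}\label{E:second}
B\zeta+(\eta\cdot v)\mu+(\partial_v\psi)S\eta=0,\qquad (v,\zeta)\in\cT_z .
\end{equation}
\end{lemma}

\begin{proof}
At a point of $C$ we have $\varphi=0$, and so $\partial_v\varphi=0$ for $v\in\cT_y$. By \eqref{E:scalar}, $db$ vanishes on $\cV_z$. Since $b$ is odd, $(*)$ shows that $b=0$ on $C$.

Differentiate the equality $\eta\cdot B\eta=0$ along $(v,\zeta)\in\cT_z$. By \eqref{E:B},
\[
\zeta\cdot B\eta+(\eta\cdot v)(\eta\cdot\mu)=0 .
\]
In view of \eqref{E:onto}, $B\eta=0$ and $\eta\cdot\mu=0$. Differentiating $B\eta=0$ in the same way gives \eqref{E:second}.
\end{proof}

We can now prove Theorem~\ref{T:sym}. Move $x_0$ to the origin and take $L=-K$. Then \eqref{E:data} holds, $g$ is odd, and $\psi\equiv0$. Theorem~\ref{T:tech}(c), applied to $\varphi$ on a two-dimensional great sphere in $\Sp(E)$, provides a continuum to which Lemma~\ref{L:cont} applies. By \eqref{E:second} and \eqref{E:onto}, $B=0$ and $\mu=0$ on this continuum. If $K\ne L$, Lemma~\ref{L:ucp} gives $\psi\ne0$ there, which is impossible. Thus $K=-K$, and Theorem~\ref{T:sym} is proved.

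\section{First integrals and proof of Theorem \ref{T:main}}\label{S:main}

In this section $m\ge4$. We assume that $K\ne L$ and derive a contradiction.

\subsection{Constructing a quadratic form}

Equality of the mixed derivatives of $B$ in \eqref{E:B} means that, for all $v,v'\in\R^m$,
\begin{equation}\label{E:curl}
\begin{split}
&\partial_{v'}P\,\partial_v\varphi+\partial_{v'}S\,\partial_v\psi+v\odot\partial_{v'}\mu\\
&\qquad=\partial_{v}P\,\partial_{v'}\varphi+\partial_{v}S\,\partial_{v'}\psi+v'\odot\partial_{v}\mu .
\end{split}
\end{equation}
Let $\cZ_y=\{v:\partial_v\varphi(y)=\partial_v\psi(y)=0\}$. This space has dimension at least $m-2\ge2$. For independent $v,v'\in\cZ_y$, equation \eqref{E:curl} reduces to $v\odot\partial_{v'}\mu=v'\odot\partial_v\mu$. By unique factorization of the corresponding quadratic forms, there is a number $\sigma(y)$ such that
\begin{equation}\label{E:sigma}
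\partial_v\mu=\sigma v,\qquad v\in\cZ_y .
\end{equation}
The function $\sigma$ is continuous. Indeed, if $y_j\to y$, every limit of unit vectors $v_j\in\cZ_{y_j}$ belongs to $\cZ_y$.

For $\xi=(y,1)$ define a quadratic form on the whole of $\R^n$ by
\begin{equation}\label{E:Q}
Q_\xi(w')=\eta'\cdot B\eta'-2\ell\,\eta'\cdot\mu+\sigma\ell^2,\qquad \ell=w'\cdot\xi,
\end{equation}
where $\eta'$ consists of the first $m$ coordinates of $w'$. Without the terms containing $\varphi$ and $\psi$, equation \eqref{E:B} is the metrizability equation of projective differential geometry. The triple $(B,\mu,\sigma)$ is modeled on its prolongation \cite{EM}.

\begin{lemma}\label{L:Q}
The form $Q_\xi$ depends only on the direction of $\xi$ and not on the chart. It is continuous and odd in $\xi$.
\end{lemma}

\begin{proof}
Consider smooth curves $\xi(\tau)$ and $w'(\tau)$ with $\xi(0)=\xi$ and $\xi(\tau)\cdot w'(\tau)=0$, such that $\varphi$ and $\psi$ have zero derivative along $\xi(\tau)$ at $\tau=0$. Let $\delta y$, $\delta\varphi$, $\delta\psi$ be the increments along the curve. Integrating \eqref{E:B} and using \eqref{E:sigma}, we get
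\[
B(y+\delta y)=B+P\,\delta\varphi+S\,\delta\psi+\delta y\odot\mu+\sigma\,\delta y\,\delta y^T+O(\tau^3).
\]
Since $w'(\tau)\cdot\xi=-\eta'(\tau)\cdot\delta y$, it follows that along the curve
\[
b-p\,\delta\varphi-s\,\delta\psi=Q_\xi(w'(\tau))+O(\tau^3).
\]
This property determines $Q_\xi$. Indeed, every quadratic form can be written as in \eqref{E:Q}, and its three coefficients are read off from the terms of order $1$, $\tau$ and $\tau^2$. The left hand side does not involve the chart, and it changes sign when $\xi(\tau)$ is replaced by $-\xi(\tau)$. Continuity is clear from \eqref{E:Q}.
\end{proof}

\subsection{Choosing the continuum}

By the parametric transversality theorem, there is a three-dimensional great sphere $\Sigma\subset\Sp(E)$ transversal to all the submanifolds $M\cap\pi^{-1}(w)$. If $m=4$, then $\Sigma=\Sp(E)$. The functions $\varphi$ and $s(\cdot,w)$ are odd. Theorem~\ref{T:tech}(c) therefore provides a symmetric continuum
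\[
C\subset\Sigma\cap\{\varphi=0,\ s=0\},
\]
which is fixed from now on. Lemma~\ref{L:cont} applies to $C$.

By \eqref{E:onto}, the codimension of $\cV_z$ in the tangent space of $\Sp(E)$ is $r(z)=2m-\dim\cT_z$. Transversality implies that $r\le3$ on $C$. It also implies that there are at most countably many points of $C$ with $r=3$, and that $\cV_z\cap T_z\Sigma=\{0\}$ at these points. We call the points of $C$ with $r\le2$ \emph{ordinary}. They are dense in $C$.

Put $\cN_z=\{\zeta:(0,\zeta)\in\cT_z\}$. Then
\begin{equation}\label{E:dim}
\dim\cT_y+\dim\cN_z\ge 2m-r(z).
\end{equation}
If $\cN_z=\R^m$, the equalities $\eta\cdot B\eta=0$ and $\eta\cdot S\eta=0$ can be differentiated twice in $\eta$, which gives $B=S=0$. Therefore, on $C$,
\begin{equation}\label{E:N}
\dim\cN_z\le m-1\qquad\text{if }B\ne0\text{ or }S\ne0 .
\end{equation}
At an ordinary point we thus have $\dim\cT_y\ge m-2$, and even $\dim\cT_y\ge m-1$ if $B\neq0$ or $S\ne0$. Recall also that $d\varphi$ vanishes on $\cT_y$ at all points of $C$. Hence $\cT_y\cap\cZ_y$ has codimension at most one in $\cT_y$.

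\begin{proposition}\label{P:Bzero}
On the continuum $C$ one has $B=0$ and $\mu=0$.
\end{proposition}

\begin{proof}
Fix $w'\in\R^n$. By Lemma~\ref{L:Q}, it suffices to show that the values of $Q_\xi(w')$ at the ordinary points form a set of measure zero. Indeed, it then follows that $Q=0$ on $C$.

Suppose first that $B=0$ at an ordinary point. Choose a nonzero $v\in\cT_y\cap\cZ_y$. Differentiating $B=0$ along $v$ gives $v\odot\mu=0$, so $\mu=0$. Differentiating $\mu=0$ gives $\sigma=0$. Thus $Q_\xi=0$.

Now suppose that $B\ne0$ at an ordinary point. By \eqref{E:second} and \eqref{E:onto}, $S\eta\ne0$. Taking $\zeta=0$ and $v\in\cV_z$ in \eqref{E:second}, we get $\partial_v\psi=0$. Therefore
\[
\cV_z\subset\cT_y\cap\cZ_y,\qquad q=\dim(\cT_y\cap\cZ_y)\ge m-2\ge2 .
\]
The space $\cT_y\cap\cZ_y$ is defined by linear equations whose coefficients are values at $y$ of elements of $\cA_0$. By Cramer's rule, there are vector fields $X_1,\dots,X_q$ with entries in $\cA_0$ whose values at $y$ form a basis of this space. Put
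\[
\tilde\sigma=X_1\cdot\partial_{X_1}\mu/|X_1|^2 .
\]
At the point $y$ we have $\tilde\sigma=\sigma$ and
\[
\partial_{X_j}\varphi=\partial_{X_j}\psi=0,\qquad \partial_{X_j}\mu=\tilde\sigma X_j .
\]
Differentiate these equalities along $X_i$ and antisymmetrize in $i,j$. The first two show that the commutator $[X_i,X_j](y)$ lies in $\cZ_y$. The third one, together with \eqref{E:sigma}, then gives at $y$
\[
(\partial_{X_i}\tilde\sigma)X_j-(\partial_{X_j}\tilde\sigma)X_i=\partial_{[X_i,X_j]}\mu-\sigma[X_i,X_j]=0 .
\]
Since $q\ge2$, the differential of $\tilde\sigma$ vanishes on $\cT_y\cap\cZ_y$.

Let $\tilde Q$ be the expression \eqref{E:Q} with $\sigma$ replaced by $\tilde\sigma$. It is smooth where $X_1\ne0$, and it equals $Q_\xi(w')$ at our point. For $v\in\cV_z$, equations \eqref{E:B}, \eqref{E:sigma} and $\partial_v\ell=\eta'\cdot v$ give
\[
\partial_v\tilde Q=\ell^2\,\partial_v\tilde\sigma=0 .
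\]
Only countably many functions $\tilde Q$ arise in this way, so the claim follows from $(*)$.
\end{proof}

Substituting into \eqref{E:mu} and \eqref{E:psb}, we obtain
\begin{equation}\label{E:onC}
P\nabla\varphi+S\nabla\psi=0,\qquad H^{m+1}T=-\psi S\qquad\text{on }C .
\end{equation}
In particular, by \eqref{E:inv}, $\nabla^2g=\nabla^2\check g=0$ at the points of $C$ where $S=0$. At the other points, differentiation of $B=0$ gives
\begin{equation}\label{E:psi}
\partial_v\psi=0\quad\text{for all }v\in\cT_y,\qquad\text{if }z\in C\text{ and }S\ne0 .
\end{equation}

\subsection{Excluding critical points}

\begin{proposition}\label{P:crit}
The gradient $\nabla\psi$ does not vanish at any point of $C$.
\end{proposition}

\begin{proof}
Suppose that $\nabla\psi=0$ at $z\in C$. By Lemma~\ref{L:ucp}, $\nabla\varphi=0$ and $\psi\ne0$. Differentiating the equalities $\nabla\varphi=\nabla\psi=0$, we find
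\begin{equation}\label{E:ker}
\cT_y\subset\ker\nabla^2\varphi\cap\ker\nabla^2\psi .
\end{equation}

If $S=0$, the left hand sides in \eqref{E:hess} vanish, and $H\nabla^2\psi=-\psi\nabla^2H$ is invertible. Then $\cT_y=\{0\}$, and \eqref{E:dim} gives $r\ge m\ge4$, which is impossible. Hence $S\ne0$. By \eqref{E:ker} and Lemma~\ref{L:ucp}, $\dim\cT_y\le m-2$. Now \eqref{E:dim} and \eqref{E:N} force
\[
r(z)=3,\qquad\dim\cT_y=m-2,\qquad\dim\cN_z=m-1 .
\]

\emph{Case 1: $S\eta=0$.} Differentiation shows that $S$ vanishes on $\cN_z$, so $S$ has rank one. By \eqref{E:onC},
\[
U_K-U_L=T=\epsilon\,aa^T,\qquad a\ne0,\quad\epsilon=\pm1 .
\]
Since $\dim\cT_y\ge2$, there is a nonzero $v\in\cT_y$ with $a\cdot U_L^{-1}v=0$. For this vector $U_K^{-1}v=U_L^{-1}v$. By \eqref{E:inv}, the number $v\cdot\nabla^2g\,v$ has the sign of $\det U_K-\det U_L$, which is $\epsilon$. By \eqref{E:hess} and \eqref{E:ker}, it also has the sign of $\psi$. The same argument applies to $\check g$, for which the difference of the cofactor matrices is $-T$. It shows that $\psi$ has the sign $-\epsilon$. This is a contradiction.

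\emph{Case 2: $S\eta\ne0$.} The differential of $s=\eta\cdot S\eta$ is then nonzero on $\{0\}\times\R^m$. The space $(\cT_y\times\R^m)\cap\ker ds$ has dimension $2m-3$ and contains $\cT_z$. Hence it equals $\cT_z$.

Choose a connected set $C'\subset C$ that contains $z$, has more than one point, and is so small that $S\ne0$ on it. By \eqref{E:psi} and $(*)$, $\psi$ is constant on $C'$. The functions $\varphi$ and $s$ vanish there. Let $v$ be a limit of unit secant vectors of $C'$ at $y$. Then $v$ is tangent to $\Sigma$, $\eta\cdot v=0$, and Taylor's formula gives
\[
ds(v,0)=0,\qquad v\cdot\nabla^2\varphi\,v=v\cdot\nabla^2\psi\,v=0 .
\]
If $v\notin\cT_y$, then by \eqref{E:ker} both Hessians vanish as quadratic forms on the hyperplane $\cT_y+\R v$. This contradicts Lemma~\ref{L:ucp}. If $v\in\cT_y$, then $(v,0)\in\cT_z$, and so $v\in\cV_z\cap T_z\Sigma=\{0\}$. This is again a contradiction.
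\end{proof}

\subsection{Completing the proof}

\begin{proposition}\label{P:Szero}
On the continuum $C$ one has $S=0$.
\end{proposition}

\begin{proof}
At a point of $C$ with $S=0$, equation \eqref{E:onC} gives $\nabla\varphi=0$. At an ordinary point with $S\ne0$, both $d\varphi$ and $d\psi\neq0$ vanish on $\cT_y$, whose dimension is at least $m-1$. Hence $d\varphi$ is a multiple of $d\psi$ at all ordinary points and, by density, everywhere on $C$:
\[
d\varphi=\kappa\,d\psi .
\]
By Proposition~\ref{P:crit}, $\kappa$ is a continuous function on $C$. It is odd, and it vanishes where $S=0$. In each chart we extend it by the formula $\kappa=\nabla\varphi\cdot\nabla\psi/|\nabla\psi|^2$.

Consider an ordinary point with $S\ne0$, and put $\nu=\nabla\psi$, so that $\cT_y=\nu^\perp$. Since $\mu=0$, we have $\partial_v\mu=0$ for $v\in\cT_y$. Use \eqref{E:curl} with a vector $v'$ such that $\partial_{v'}\psi=1$, and put $\rho=\partial_{v'}\mu$. This gives
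\begin{equation}\label{E:rho}
\kappa\,\partial_vP+\partial_vS=v\odot\rho,\qquad v\in\cT_y .
\end{equation}
By \eqref{E:onC}, $(\kappa P+S)\nu=0$. Differentiate this equality along $v\in\cT_y$ and take the scalar product with $\nu$. The term containing $\partial_v\nu$ disappears because $\kappa P+S$ is symmetric and annihilates $\nu$. The term \eqref{E:rho} disappears because $v\cdot\nu=0$. What remains is
\[
(\partial_v\kappa)\,\nu\cdot P\nu=0 .
\]
Thus $d\kappa$ vanishes on $\cV_z\subset\cT_y$. By $(*)$, the range of $\kappa$ on $C$ has measure zero. Therefore $\kappa=0$ on $C$.

Suppose now that an ordinary point with $S\ne0$ exists. There \eqref{E:rho} reads $\partial_vS=v\odot\rho$ for $v\in\cT_y$. Differentiating $\eta\cdot S\eta=0$ along $(v,\zeta)\in\cT_z$ gives
\[
\zeta\cdot S\eta+(\eta\cdot v)(\eta\cdot\rho)=0 .
\]
By \eqref{E:onto}, $S\eta=0$ and $\eta\cdot\rho=0$. Differentiating $S\eta=0$ gives $S\zeta+(\eta\cdot v)\rho=0$, and \eqref{E:onto} yields $S=0$, a contradiction. So $S=0$ at all ordinary points, and hence on $C$.
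\end{proof}

By Proposition~\ref{P:Szero} and the remark after \eqref{E:onC}, $\nabla^2g=0$ on $C$. Since $g$ is homogeneous of degree one, its full Hessian $D^2g$ vanishes on $C$ as well. Thus all points of $C$ are critical for each component of the full gradient $Dg$. By Sard's theorem, $Dg$ equals a constant vector $a\in\R^n$ on the connected set $C$. Since $C=-C$,
\[
D(g+\check g)(\xi)=Dg(\xi)-Dg(-\xi)=a-a=0,\qquad\xi\in C .
\]
By Euler's identity, $g+\check g=0$ on $C$ too. Therefore $\psi=(g+\check g)/(2H)$ has zero gradient on $C$, contrary to Proposition~\ref{P:crit}. We conclude that $K=L$, which proves Theorem~\ref{T:main}.

\section*{Appendix}

Here we give the proof of Theorem~\ref{T:tech}.

\begin{proof}
(a) For every finite list $f_1,\dots,f_r\in\cA$, let $M$ be the set of points where these functions vanish and their differentials are linearly independent. The empty list gives $M=\Omega$. These sets form a countable family of smooth submanifolds. Given $z$, choose $f_1,\dots,f_r\in\cA$ vanishing at $z$ whose differentials form a basis of the span of $\{df_z:f\in\cA,\ f(z)=0\}$. The corresponding $M$ contains $z$, and $T_zM=\cT_z$.

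(b) By Sard's theorem, the critical values of each map $\pi|_M$ form a set of measure zero. A countable union of such sets has measure zero. The second assertion follows from (a).

(c) Let $Z$ be the zero set of the odd map $f:\Sp^j\to\R^{j-1}$. A connected component of $Z$ containing a pair of antipodal points is a symmetric continuum. Suppose there is no such component.

In a compact metric space, points of different components are separated by an open and closed subset. Hence each $\xi\in Z$ lies in an open and closed set $O\subset Z$ with $-\xi\notin O$. Replacing $O$ by $O\setminus(-O)$, we may assume that $O\cap(-O)=\emptyset$. Finitely many such sets $O_1,\dots,O_l$ cover $Z$.

For $\xi\in Z$ take the least $i$ with $\xi\in O_i\cup(-O_i)$. Put $\chi(\xi)=1$ if $\xi\in O_i$, and $\chi(\xi)=-1$ otherwise. The function $\chi$ is continuous and odd on $Z$. Extend it continuously to $\Sp^j$ and replace the extension by its odd part. Then $(f,\chi):\Sp^j\to\R^j$ is a continuous odd map without zeros. This contradicts the Borsuk--Ulam theorem.
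\end{proof}

\end{document}
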